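\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\param}{\mathfrak{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\len}{\operatorname{length}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Conj}[Thm]{Conjecture}
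\numberwithin{equation}{section}
\title[Polynomial growth and periodicity]{Polynomial growth and periodicity for quantized symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the derived quotient of a quantized conical symplectic resolution along any closed Poisson subvariety has polynomial growth. When all proper quotients of the quantization are finite dimensional, we show that the finite dimensional modules are governed by a self-injective algebra with periodic simple modules. Both results describe how localization fails at singular parameters.
\end{abstract}
\maketitle

\section{Introduction}
The Beilinson-Bernstein theorem, \cite{BB}, identifies modules over a regular central reduction of $U(\mathfrak{g})$ with twisted $\mathcal{D}$-modules on the flag variety. For a singular central character the identification breaks down: the algebra has infinite homological dimension, and the localization functor has infinitely many nonzero derived functors. This failure is mild, because the nilpotent cone is a complete intersection. For $\mathfrak{sl}_2$ the cone is a hypersurface, and resolutions are eventually periodic.

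The same questions make sense for a conical symplectic resolution $X\rightarrow X_0$ of dimension $2n$. Its quantizations $\A_\lambda$ are indexed by $\lambda\in H^2(X,\C)$, and there are adjoint functors $\Loc,\Gamma$ between modules over $A_\lambda=\Gamma(\A_\lambda)$ and coherent $\A_\lambda$-modules. Previous work mostly asks when they are equivalences. This is so for large $\lambda$ by \cite{BPW}. A criterion for Hamiltonian reductions is given in \cite{MN}. The cyclotomic Rational Cherednik algebras were treated in \cite{L1}, Gieseker spaces in \cite{L4}, and quiver varieties of finite and affine type A in \cite{L5}. Less is known about what happens when localization fails. The variety $X_0$ is rarely a complete intersection, and when it is not, the Betti numbers of the residue field at the vertex admit no polynomial bound, \cite{Gu}. So passing to the associated graded algebra gives no polynomial estimates.

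The goal of this paper is to show that the quantizations still have the homological features of complete intersections. For large $\lambda$ and a closed Poisson subvariety $Z\subset X_0$, we consider the derived version of the largest quotient of $A_\lambda$ supported on $Z$. Theorem \ref{Thm:growth} says that the total length of its first $N$ homology bimodules is $O(N^n)$. The same bound follows for the derived functors of $\Loc$ on holonomic modules whenever $A_\mu$ is simple, and more generally whenever $\Gamma$ is exact and its kernel is given by a support condition.

Theorem \ref{Thm:periodic} is the analog of the hypersurface case. Suppose that all proper quotients of $A_\lambda$ are finite dimensional; the singularities of $X_0$ need not be isolated for this. We attach to $A_\lambda$ a finite dimensional self-injective algebra whose nonprojective simple modules have period dividing $2n+2$. We deduce that the derived functors of $\Loc$ are $2n$-periodic. We also deduce that a finite dimensional simple module without extensions by such modules has Ext algebra $H^*(\PP^n)$, however singular its support in $X$ may be.

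Special cases of the second theorem are known. For Kleinian singularities, self-injective algebras of this kind were found by Etingof and Rains, \cite{ER}. For type A Cherednik algebras and Gieseker spaces, the Ext algebra can be read off from the descriptions of category $\mathcal{O}$ in \cite{BEG,L4}. There are also parallel results on coherent sheaves: the contraction algebras of threefold flops, \cite{DW}, the twists attached to ring quotients, \cite{Go}, and the mutations for Mukai flops, \cite{Ha}. Our arguments need no torus action, no category $\mathcal{O}$ and no presentation of $X$.

Our main input is Losev's theorem, \cite{L3}, building on \cite{BL}, that wall-crossing functors are perverse equivalences. We combine it with two known ideas. One is that high powers of a full twist approximate a projector, as in \cite{Ro}. The other is that a $\PP^n$-object becomes spherical in a one-parameter deformation, \cite{HT}. We do not obtain polynomial growth at all singular parameters, and we do not determine the singular locus, which is the subject of conjectures in \cite{BL,L5}.

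The paper is organized as follows. Section \ref{S:prelim} recalls the necessary facts on quantizations, Harish-Chandra bimodules and wall-crossing, and defines derived quotients. The main results are stated in \ref{SS:main} and proved in Section \ref{S:proof}. In Section \ref{S:open} we state what we expect for arbitrary parameters.

\section{Preliminaries}\label{S:prelim}
Complexes are indexed homologically, so that $M[i]$ sits in degree $i$ for a module $M$.

\subsection{Resolutions}
Let $X\rightarrow X_0$ be a projective conical symplectic resolution over $\C$, of dimension $2n>0$. The variety $X_0$ is Gorenstein and has finitely many symplectic leaves. The open leaf is the smooth locus. As in \cite{L3}, we assume that the formal slices to the leaves are conical. This is classical for quiver varieties, Slodowy varieties and quotient singularities. In general it is Kaledin's conjecture, recently proved in \cite{XZ}.

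Set $\param=H^2(X,\C)$ and let $\param_\Z$ be the image of $\operatorname{Pic}(X)$. There is a finite arrangement of rational hyperplanes in $\param$ such that each $\theta\in\param_\Z$ outside of it determines a resolution $X^\theta$ of $X_0$ on which $\theta$ is ample, see \cite[Section 2.1]{L3}. We fix such a $\theta$ with $X=X^\theta$.

\subsection{Algebras and sheaves}
For $\lambda\in\param$ we have a filtered quantization $\A^\theta_\lambda$ of $X^\theta$. The algebra $A_\lambda=\Gamma(\A^\theta_\lambda)$ does not depend on $\theta$, and $\operatorname{gr}A_\lambda=\C[X_0]$. We write $\VA(M)\subset X_0$ for the associated variety of a finitely generated module $M$.

Abelian localization is said to hold for $(\lambda,\theta)$ if $\Gamma:\Coh(\A_\lambda^\theta)\rightarrow A_\lambda\operatorname{-mod}$ is an equivalence. In that case $A_\lambda$ has finite homological dimension. We call $\lambda$ {\it large} if abelian localization holds for both $(\lambda,\theta)$ and $(-\lambda,-\theta)$. By \cite[Corollary 5.17]{BPW}, for any $\mu$ the parameter $\mu+m\theta$ is large for $m\gg0$. Quantized line bundles identify the categories $\Coh(\A^\theta_\mu)$ for all $\mu$ in a coset of $\param_\Z$. So every one of these categories is equivalent to $A_\lambda\operatorname{-mod}$ for some large $\lambda$.

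{\it From now on $\lambda$ is large and $A:=A_\lambda$. An unadorned $\otimes$ means $\otimes^L_A$.}

\subsection{Harish-Chandra bimodules}
We use Harish-Chandra (HC) bimodules as defined in \cite[Section 2.4]{L3}. They are finitely generated on either side. Tor's and one-sided Ext's between two HC bimodules are HC, and are supported on the intersection of the two associated varieties. For an HC bimodule $\B$ we have $\VA(\B)=\VA(A/I)$, where $I$ is its left or its right annihilator.

A finitely generated module $M$ is {\it holonomic} if $\VA(M)$ meets every leaf in an isotropic subvariety. In that case $\Tor^A_i(\B,M)$ is holonomic for every HC bimodule $\B$. Holonomic modules and HC bimodules have finite length, \cite{L2}.

If $S$ is a simple HC bimodule, then $\VA(S)$ is the closure of one leaf, \cite{Gi}. We say that $S$ has {\it level} $k$ if this leaf has codimension $2k$.

\begin{Lem}\label{Lem:finite}
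There are finitely many simple HC $A$-bimodules.
\end{Lem}
\begin{proof}
Fix a leaf $\mathcal{L}$. By \cite[Section 3]{L3}, there is an exact restriction functor $\bullet_\dagger$ from HC bimodules supported on $\overline{\mathcal{L}}$ to finite dimensional bimodules over the quantized slice. It kills only the bimodules supported on the boundary, and it has a right adjoint $\bullet^\dagger$. The quantized slice has finitely many finite dimensional simple bimodules $F$. If $S$ is simple with $\VA(S)=\overline{\mathcal{L}}$, then $S_\dagger$ surjects onto some $F$. So $S$ embeds into $F^\dagger$, which has finite length.
\end{proof}

\subsection{Derived equivalence}\label{SS:WC}
Choose a positive multiple $\chi$ of $\theta$ such that abelian localization holds for $(\lambda-\chi,-\theta)$ and $(\chi-\lambda,\theta)$. Set $A^-=A_{\lambda-\chi}$. Let $Q$ be the $A^-$-$A$-bimodule of global sections of the quantized ample line bundle $\mathcal{O}(-\chi)$ on $X^{-\theta}$. Let $Q'$ be the $A$-$A^-$-bimodule obtained in the same way from $\mathcal{O}(\chi)$ on $X^\theta$.

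Let $\Cat_k\subset A\operatorname{-mod}$ consist of the modules $M$ with $\operatorname{codim}\VA(A/\operatorname{Ann}M)\geqslant 2k$, and define $\Cat_k^-\subset A^-\operatorname{-mod}$ likewise. Thus $\Cat_n$ consists of the finite dimensional modules. The following is \cite[Theorem 3.1]{L3} for a pair of opposite chambers.

\begin{Prop}\label{Prop:perv}
The functor $Q\otimes\bullet$ is an equivalence $D^b(A\operatorname{-mod})\rightarrow D^b(A^-\operatorname{-mod})$. It matches complexes with homology in $\Cat_k$ and complexes with homology in $\Cat^-_k$. For $M\in\Cat_k$, the module $H_i(Q\otimes M)$ vanishes for $i<k$ and lies in $\Cat_{k+1}^-$ for $i>k$. The same holds for $Q'$.
\end{Prop}

The {\it full twist} is $T:=Q'\otimes^L_{A^-}Q$, a bounded complex with HC homology. For $M\in\Cat_k$, the homology of $T\otimes M$ lies in $\Cat_k$, and
\begin{equation}\label{eq:shift}
H_i(T\otimes M)=0\text{ for }i<2k,\qquad H_i(T\otimes M)\in\Cat_{k+1}\text{ for }i>2k.
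\end{equation}
In particular, $\Sigma:=H_{2n}(T\otimes\bullet)$ is an autoequivalence of $\Cat_n$.

\begin{Lem}\label{Lem:sigma}
There is a permutation $\sigma$ of the simple HC bimodules, preserving associated varieties, with the following property. If $S$ has level $k$, then $\sigma S$ occurs once in $H_{2k}(T\otimes S)$, and all other composition factors of $H_*(T\otimes S)$ have level greater than $k$.
\end{Lem}
\begin{proof}
Let $D_k$ be the full subcategory of the bounded derived category of bimodules consisting of complexes whose homology is HC, with composition factors of level at least $k$. The functor $T\otimes\bullet$ and its right adjoint $R\Hom_A(T,\bullet)$ preserve $D_k$. The unit and the counit are isomorphisms, since this can be checked after forgetting the right action. So $T[-2k]\otimes\bullet$ is an autoequivalence of $D_k/D_{k+1}$. It is t-exact by (\ref{eq:shift}). Therefore it permutes the simple objects of the heart, which are the simple bimodules of level $k$. Finally, $\VA(\sigma S)\subset\VA(S)$, and both varieties are irreducible of the same dimension.
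\end{proof}

\subsection{Derived quotients}\label{SS:quot}
Let $Z\subset X_0$ be a nonempty closed union of leaves. Since the bimodule $A$ has finite length, there is a smallest two-sided ideal $J=J_Z$ with $\VA(A/J)\subset Z$. By minimality, $J^2=J$. An HC bimodule is supported on $Z$ if and only if $J$ kills it on the left, and if and only if $J$ kills it on the right.

\begin{Lem}\label{Lem:J}
Let $K$ be a complex of left modules whose homology is killed by $J$ and lies in degrees $\geqslant d$. Then $J^{\otimes r}\otimes K$ has homology in degrees $\geqslant d+r$. The same holds for right modules.
\end{Lem}
\begin{proof}
Let $K$ be a module killed by $J$. Then $\Tor_0^A(J,K)=0$ because $J=J^2$. For $i>0$, the module $\Tor_i^A(J,K)=\Tor^A_{i+1}(A/J,K)$ is killed by $J$. The lemma follows by truncation and induction on $r$.
\end{proof}

Let $W_r$ be the cone of the multiplication $J^{\otimes r}\rightarrow A$. There are exact triangles
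$$J^{\otimes r}\otimes A/J\rightarrow W_{r+1}\rightarrow W_r.$$
So $W_r$ is a bounded complex whose homology is HC, is supported on $Z$ and lies in degrees $\geqslant 0$. Let $M$ be a complex of modules or bimodules with $H_j(M)=0$ for $j\ll 0$. By Lemma \ref{Lem:J},
$$\LL_i^Z(M):=H_i(W_r\otimes M),\qquad r\gg0,$$
does not depend on $r$. The functors $\LL_i=\LL_i^Z$ take exact triangles to long exact sequences. If $J$ kills $H_*(M)$, then $\LL_i(M)=H_i(M)$, again by Lemma \ref{Lem:J}.

We have $\LL_0(A)=A/J$. The HC bimodules $\LL_i(A)$ form the homology of the {\it derived quotient} of $A$ by $J$; compare with \cite{BCL}, which treats ideals generated by an idempotent.

\subsection{Main results and corollaries}\label{SS:main}
Let $s$ be the number of integers $k>0$ that occur as levels of simple HC $A$-bimodules. Clearly, $s\leqslant n$.

\begin{Thm}\label{Thm:growth}
For every nonempty closed union of leaves $Z\subset X_0$ and every HC bimodule $\B$, in particular for $\B=A$, we have
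$$\sum_{i\leqslant N}\len\LL_i^Z(\B)=O(N^s).$$
The same estimate holds for the lengths of the left modules $\LL^Z_i(M)$ if $M$ is holonomic, or if $Z=\{0\}$ and $M$ is any finitely generated module.
\end{Thm}

For the second theorem, consider the family of algebras $A_{\lambda+t\theta}$, which is flat over $\C[t]$. Let $\bA$ be its base change to the local ring $R=\C[t]_{(t)}$, so that $\bA/t\bA=A$. Finite dimensional always means finite dimensional over $\C$. Thus $t$ acts nilpotently on finite dimensional $\bA$-modules, and the simple ones are $A$-modules.

\begin{Thm}\label{Thm:periodic}
Suppose that every nonzero two-sided ideal of $A$ has finite codimension. Then the following holds.
\begin{enumerate}
\item The algebra $\bA$ has a largest finite dimensional quotient $\Lambda$, and $\Lambda$ is self-injective.
\item For every finite dimensional simple $A$-module $L$ there is an exact sequence
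$$0\rightarrow L\rightarrow P_{2n+1}\rightarrow\ldots\rightarrow P_0\rightarrow L\rightarrow 0$$
with projective $\Lambda$-modules $P_i$. The complex $\Hom_\Lambda(P_\bullet,N)$ computes $\Ext^*_{\bA}(L,N)$ for every finite dimensional $N$.
\item Suppose that $\Ext^1_A(L,N)=0$ for all finite dimensional simple $N$. Then
$$\Ext_A^*(L,L)\cong\C[y]/(y^{n+1}),\qquad\deg y=2,$$
and $\Ext_A^*(L,N)=0$ for all finite dimensional simple $N\not\cong L$.
\item The autoequivalence $\Sigma$ fixes every simple module. For $Z=\{0\}$, every finitely generated $M$ and every $i\geqslant2$, we have $\LL_{i+2n}(M)\cong\Sigma\LL_i(M)$.
\end{enumerate}
\end{Thm}

Now let $\mu\in\lambda+\param_\Z$ be a possibly singular parameter. We identify $\Coh(\A_\mu^\theta)$ with $A\operatorname{-mod}$ and get functors $\Gamma_\mu:A\operatorname{-mod}\rightleftarrows A_\mu\operatorname{-mod}:\Loc_\mu$.

\begin{Cor}\label{Cor:loc}
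Suppose that $A_\mu$ is simple or, more generally, that $\Gamma_\mu$ is exact and kills precisely the modules annihilated by $J_Z$ for some $Z$.
\begin{enumerate}
\item For every holonomic $A_\mu$-module $M$ we have
$$\sum_{i\leqslant N}\len L_i\Loc_\mu(M)=O(N^s).$$
\item Suppose that $A_\mu$ is simple and $A$ is as in Theorem \ref{Thm:periodic}. Then, for every finitely generated $A_\mu$-module $M$ and every $i\geqslant1$, the modules $L_i\Loc_\mu(M)$ and $L_{i+2n}\Loc_\mu(M)$ are finite dimensional and have the same composition factors.
\end{enumerate}
\end{Cor}

For example, take the Gieseker space of rank $r$ sheaves with second Chern class $m$, with the factor $\C^2$ removed. Here $n=rm-1$. By \cite{L4}, its quantization is simple at every singular parameter, so part (1) applies to all of them. Theorem \ref{Thm:periodic} applies when the parameter, normalized as in \cite{L4}, has denominator $m$.

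\section{Proofs of the main theorems}\label{S:proof}
\subsection{The twist and the derived quotient}
We first move the twist past the derived quotient.

\begin{Lem}\label{Lem:comm}
Let $\B$ be a bounded complex with HC homology, and let $M$ be a bounded complex of modules or bimodules. For each $i$ we have
$$\LL_i(\B\otimes M)\cong H_i(\B\otimes W_r\otimes M),\qquad r\gg0.$$
\end{Lem}
\begin{proof}
Consider the morphisms
$$W_r\otimes\B\rightarrow W_r\otimes\B\otimes W_r\leftarrow\B\otimes W_r.$$
Up to a shift, their cones are $(W_r\otimes\B)\otimes J^{\otimes r}$ and $J^{\otimes r}\otimes(\B\otimes W_r)$. The homology of the two complexes in brackets is HC and supported on $Z$, so $J$ kills it on both sides. It lies in degrees bounded below independently of $r$. By Lemma \ref{Lem:J}, the homology of both cones lies in degrees $\geqslant r-c$, with $c$ independent of $r$. Now tensor with $M$.
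\end{proof}

The twist shifts a simple bimodule of level $k$ by $2k$, modulo higher levels. The next lemma shows that it shifts the derived quotient of this bimodule strictly faster, unless the bimodule is supported on $Z$.

\begin{Lem}\label{Lem:gap}
Let $S$ be a simple HC bimodule of level $k$ with $\VA(S)\not\subset Z$. Then $\LL_i(T^{\otimes m}\otimes S)=0$ for $i<2(k+1)m$.
\end{Lem}
\begin{proof}
The homology of $W_r\otimes S$ lies in degrees $\geqslant0$ and is supported on $Z\cap\VA(S)$. Since $\VA(S)$ is irreducible, this intersection is a union of leaves of codimension at least $2k+2$. So the homology lies in $\Cat_{k+1}$. By (\ref{eq:shift}), the homology of $T^{\otimes m}\otimes W_r\otimes S$ lies in degrees $\geqslant2(k+1)m$. Apply Lemma \ref{Lem:comm}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:growth}}
{\it Step 1: a recursion}. For a simple HC bimodule $S$ of level $k$ and integers $m,N\geqslant0$, set
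$$a(S,m,i)=\len\LL_i(T^{\otimes m}\otimes S),\qquad b(S,m,N)=\sum_{i=0}^{2km+N}a(S,m,i).$$
Let $b_k(m,N)$ be the maximum of $b(S,m,N)$ over all $S$ of level at least $k$, and $0$ if there are none. We claim that there is a constant $c$ such that, for all $S$ of level $k$ and all $m,N$,
\begin{equation}\label{eq:rec}
|b(S,m+1,N)-b(\sigma S,m,N)|\leqslant c\,b_{k+1}(m,N+c).
\end{equation}

By Lemma \ref{Lem:sigma}, the complex $T\otimes S$ is an iterated extension of $\sigma S[2k]$ and finitely many objects $S_j[d_j]$, where each $S_j$ is simple of level greater than $k$. So there are morphisms $Y'\rightarrow Y''\rightarrow T\otimes S$ such that the first has cone $\sigma S[2k]$, while $Y'$ and the cone of the second are built from the $S_j[d_j]$. The long exact sequences for $\LL_*(T^{\otimes m}\otimes\bullet)$ give
$$|a(S,m+1,i)-a(\sigma S,m,i-2k)|\leqslant\sum_j\sum_{e=-1}^1a(S_j,m,i-d_j+e).$$
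Sum this over $i\leqslant2k(m+1)+N$. The degrees that occur on the right are at most $2km+N+2n+1$, and every $S_j$ has level greater than $k$. This proves (\ref{eq:rec}) for the given $S$. By Lemma \ref{Lem:finite}, one constant works for all $S$.

{\it Step 2: solving the recursion}. Let $s_k$ be the number of levels greater than $k$ that occur. We prove by descending induction on $k$ that
\begin{equation}\label{eq:bound}
b(S,m,N)=O\big((m+N+1)^{s_k}\big)\qquad\text{for $S$ of level $k$}.
\end{equation}
If $s_k=0$, then the right hand side of (\ref{eq:rec}) is zero. Otherwise it is $O((m+N+1)^{s_k-1})$ by induction. Recall that $\sigma$ preserves associated varieties. There are two cases, and we run the recursion in opposite directions in them.

Suppose $\VA(S)\subset Z$. Then $b(\sigma^mS,0,N)=1$. Applying (\ref{eq:rec}) $m$ times, we get
$$b(S,m,N)\leqslant1+c\sum_{0\leqslant m'<m}b_{k+1}(m',N+c).$$

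Suppose $\VA(S)\not\subset Z$. By Lemma \ref{Lem:gap}, $b(\sigma^jS,m',N)=0$ for all $j\in\Z$ as soon as $2m'>N$. Applying (\ref{eq:rec}) to $\sigma^{-1}S,\sigma^{-2}S,\ldots$, we get
$$b(S,m,N)\leqslant c\sum_{m\leqslant m'\leqslant N/2}b_{k+1}(m',N+c).$$
In both cases (\ref{eq:bound}) follows.

{\it Step 3: conclusion}. For $m=0$, (\ref{eq:bound}) is the required estimate for simple bimodules. An arbitrary HC bimodule has finite length, so the estimate holds for it as well.

Let $M$ be a left module as in the theorem. If $S$ is a simple HC bimodule supported on $Z$, then $\bigoplus_p\Tor_p^A(S,M)$ has finite length: it is holonomic in the first case and finite dimensional in the second. By Lemma \ref{Lem:finite}, this length is bounded independently of $S$. The spectral sequence $\Tor^A_p(\LL_q(A),M)\Rightarrow\LL_{p+q}(M)$ now reduces the estimate for $M$ to the one for the bimodule $A$. \qed

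\subsection{Modules over the deformation}
Here we record two standard facts about $\bA$.

\begin{Lem}\label{Lem:dual}
Every nonzero finite dimensional $\bA$-module has projective dimension $2n+1$. The functor $N\mapsto N^\vee:=\Ext^{2n+1}_{\bA}(N,\bA)$ is a duality between finite dimensional left and right modules. For a finite dimensional right module $H$ and any left module $N$, we have $\Tor^{\bA}_{2n+1}(H,N)=\Hom_{\bA}(H^\vee,N)$.
\end{Lem}
\begin{proof}
Let $N$ be a finite dimensional $A$-module. Since $\operatorname{gr}A$ is Gorenstein of dimension $2n$, the space $\Ext_A^i(N,A)$ vanishes for $i\neq2n$ and is finite dimensional for $i=2n$. Since $t$ is a central nonzerodivisor, $\Ext^i_{\bA}(N,\bA)=\Ext_A^{i-1}(N,A)$. The module $N$ has finite projective dimension over $A$ and hence over $\bA$.

By induction on length, every finite dimensional $\bA$-module $N$ is perfect and satisfies $R\Hom_{\bA}(N,\bA)=N^\vee[-2n-1]$. The same is true for right modules. All claims follow from duality for perfect complexes.
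\end{proof}

Next, for an $A$-module $L$, the exact triangle $L[1]\rightarrow A\otimes^L_{\bA}L\rightarrow L$ defines a class $h\in\Ext^2_A(L,L)$. For every $A$-module $N$ we get a long exact sequence
\begin{equation}\label{eq:gysin}
\Ext_A^{i-2}(L,N)\xrightarrow{h}\Ext_A^i(L,N)\rightarrow\Ext^i_{\bA}(L,N)\rightarrow\Ext_A^{i-1}(L,N)\xrightarrow{h}\ldots
\end{equation}

\subsection{Proof of Theorem \ref{Thm:periodic}}
The hypothesis means that $\Cat_1=\Cat_n$.

{\it Step 1: the twist in the family}. We use the following facts from \cite[Section 5.3]{BPW} and \cite[Sections 2.4, 2.5]{L3}. The bimodules $Q,Q'$ deform flatly along the line $\lambda+\C\theta$. The deformed bimodules do not depend on the resolution, since they can be computed on the common open subset of the deformations of $X^\theta$ and $X^{-\theta}$. This subset contains the smooth locus of $X_0$. Multiplication of sections makes them into a Morita context, which becomes an equivalence after inverting a nonzero polynomial in $t$.

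Let $\bQ,\bQ'$ be their base changes to $R$, let $\bT$ be the derived tensor product of $\bQ'$ and $\bQ$, and let $\bC$ be the cone of the multiplication $\bT\rightarrow\bA$. Each $H_i(\bC)$ is finitely generated over $\bA$ and torsion over $R$, so it is killed by a power of $t$.

By flatness, $\bT\otimes^L_R\C=T$, and $\bT\otimes^L_{\bA}N=T\otimes N$ for an $A$-module $N$. Hence, for every finite dimensional $\bA$-module $N$, the complex $\bT\otimes^L_{\bA}N$ has homology only in degree $2n$. Therefore
\begin{equation}\label{eq:two}
H_0(\bC\otimes^L_{\bA}N)=N,\qquad H_i(\bC\otimes^L_{\bA}N)=0\text{ for }i\neq0,2n+1.
\end{equation}
If $N$ is an $A$-module, then the homology in degree $2n+1$ is $\Sigma N$.

{\it Step 2: the cone is finite dimensional}. Let $C=\bC\otimes^L_R\C$ be the cone of $T\rightarrow A$. The map $H_0(T)\rightarrow A$ is nonzero, because a product of nonzero sections of quantized line bundles on the smooth locus of $X_0$ is nonzero. So its cokernel lies in $\Cat_1$. The bimodule $A$ has exactly one composition factor of level $0$. By Lemma \ref{Lem:sigma}, the same holds for $H_0(T)$, and $H_i(T)$ has no such factors for $i>0$. Thus the homology of $C$ lies in $\Cat_1$ and is finite dimensional.

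Now $H_i(\bC)/tH_i(\bC)$ embeds into $H_i(C)$, and $t$ is nilpotent on $H_i(\bC)$. So $\bC$ is bounded and has finite dimensional homology.

{\it Step 3: the cone is an algebra}. Suppose $\bC\neq0$, and let $m\geqslant 0$ be maximal with $H:=H_m(\bC)\neq0$. View $H$ as a right module and take $N=H^\vee$. By Lemma \ref{Lem:dual},
$$H_{m+2n+1}(\bC\otimes^L_{\bA}N)=\Tor_{2n+1}^{\bA}(H,N)=\End_{\bA}(H^\vee)\neq0.$$
So $m=0$ by (\ref{eq:two}). In all cases, $\bC$ is isomorphic to the finite dimensional algebra $\Lambda:=\bA/\bQ'\bQ$. By (\ref{eq:two}), the natural map $N\rightarrow\Lambda\otimes_{\bA}N$ is an isomorphism for all finite dimensional $N$. Hence $\Lambda$ is the largest finite dimensional quotient of $\bA$.

{\it Step 4: proof of part (1)}. By (\ref{eq:two}), the functor $\Tor^{\bA}_{2n+1}(\Lambda,\bullet)=\Hom_\Lambda(\Lambda^\vee,\bullet)$ is exact on $\Lambda\operatorname{-mod}$. So $\Lambda^\vee$ is projective. It is also an injective cogenerator, being the image of a projective generator under a duality. So every injective $\Lambda$-module is projective, and $\Lambda$ is self-injective.

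{\it Step 5: proof of part (2)}. Take a resolution of $L$ of length $2n+1$ by finitely generated projective $\bA$-modules, and let $P_\bullet$ be its tensor product with $\Lambda$. The complex $\Hom_\Lambda(P_\bullet,N)$ computes $\Ext^*_{\bA}(L,N)$. By (\ref{eq:two}), we have an exact sequence
$$0\rightarrow\Sigma L\rightarrow P_{2n+1}\rightarrow\ldots\rightarrow P_0\rightarrow L\rightarrow0.$$
For a simple $N$, the Euler characteristic of $\Ext^*_{\bA}(L,N)$ is zero by (\ref{eq:gysin}). So each indecomposable projective occurs equally often in the even and in the odd terms of $P_\bullet$. It follows that $[\Sigma L]=[L]$ in $K_0(\Lambda\operatorname{-mod})$, that is, $\Sigma L\cong L$.

{\it Step 6: proof of part (3)}. By part (2), the natural map $\Ext^i_\Lambda(L,N)\rightarrow\Ext^i_{\bA}(L,N)$ is an isomorphism for $i\leqslant2n$. Also $\Ext_A^i(L,N)=0$ for $i>2n$, by the proof of Lemma \ref{Lem:dual}.

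Let $P$ be the projective cover of $L$ over $\Lambda$. Then $P/tP$ is the projective cover of $L$ among finite dimensional $A$-modules, so $P/tP=L$ by our assumption. Hence $P$ is uniserial, with layers $t^jP/t^{j+1}P\cong L$ for $0\leqslant j<e$, where $e$ is its length. If $e=1$, then $L$ is projective. If $e>1$, then its minimal resolution is
$$\ldots\xrightarrow{t}P\xrightarrow{t^{e-1}}P\xrightarrow{t}P.$$
In both cases $\Ext^i_{\bA}(L,N)=0$ for $i\leqslant2n$ and simple $N\not\cong L$. By (\ref{eq:gysin}) and induction on $i$, we get $\Ext_A^*(L,N)=0$ for such $N$.

Suppose $e=1$. Then $\Ext^i_{\bA}(L,L)=0$ for $0<i\leqslant2n$. By (\ref{eq:gysin}), the map $h:\Ext_A^{i-2}(L,L)\rightarrow\Ext_A^i(L,L)$ is bijective for these $i$. So we can take $y=h$.

Suppose $e>1$. Then $\Ext^*_\Lambda(L,L)$ is the Ext algebra of the simple module over $\C[t]/(t^e)$. It is one-dimensional in each degree, and its even part is a polynomial algebra on a generator of degree $2$. Since $\Ext_A^1(L,L)=0$, the map $\Ext^1_{\bA}(L,L)\rightarrow\Hom_A(L,L)$ in (\ref{eq:gysin}) is bijective. Hence $h=0$. So the algebra homomorphism $\Ext_A^*(L,L)\rightarrow\Ext_{\bA}^*(L,L)$ is injective, and
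$$\dim\Ext_A^i(L,L)+\dim\Ext_A^{i-1}(L,L)=1\qquad\text{for }0\leqslant i\leqslant2n.$$
Thus $\Ext_A^*(L,L)$ is even, and in degrees up to $2n$ it coincides with the even part of $\Ext^*_\Lambda(L,L)$. This proves the claim.

{\it Step 7: proof of part (4)}. The first claim was proved in Step 5. The complex $C=\Lambda\otimes^L_R\C$ has finite dimensional homology in degrees $0$ and $1$ only. So $\LL_j(C\otimes M)=H_j(C\otimes M)$ vanishes for $j>2n+1$. The triangle $T\rightarrow A\rightarrow C$ now gives $\LL_{i+2n}(M)\cong\LL_{i+2n}(T\otimes M)$ for $i\geqslant2$. By Lemma \ref{Lem:comm}, the latter module is $H_{i+2n}(T\otimes W_r\otimes M)$ for $r\gg0$. The homology of $W_r\otimes M$ is finite dimensional, so this equals $\Sigma H_i(W_r\otimes M)=\Sigma\LL_i(M)$. \qed

\subsection{Proof of Corollary \ref{Cor:loc}}
Let $P$ be the $A$-module corresponding to $\A^\theta_\mu$. Then $A_\mu=\End_A(P)^{opp}$, $\Gamma_\mu=\Hom_A(P,\bullet)$ and $\Loc_\mu=P\otimes_{A_\mu}\bullet$. The module $P$ consists of the global sections of a quantized line bundle. So it is an HC $A$-$A_\mu$-bimodule, and it is torsion free over the Noetherian domain $A$.

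{\it Step 1: simple algebras}. Suppose that $A_\mu$ is simple. If $X_0$ is smooth, then $X=X_0$ is affine, $\Loc_\mu$ is exact, and there is nothing to prove. Otherwise let $Z$ be the singular locus, so that $J=J_Z$ is the smallest nonzero ideal of $A$.

Being torsion free and finitely generated, $P$ admits a nonzero map to $A$. So the endomorphisms of $P$ that factor through a finitely generated free module form a nonzero ideal. This ideal contains $1$, hence $P$ is projective. In the same way, the ideal $\Hom_A(P,JP)$ is nonzero, hence $JP=P$. So the trace ideal of $P$ is nonzero and contained in $J$, and therefore equals $J$. We conclude that $\Gamma_\mu$ is exact and kills precisely the modules annihilated by $J$.

{\it Step 2: comparison with the derived quotient}. We may now assume that $P$ is projective with trace ideal $J=J_Z$. Set $M'=\Loc_\mu(M)$ and consider the exact triangle
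$$K\rightarrow P\otimes^L_{A_\mu}M\rightarrow M',$$
where $K$ carries the homology in positive degrees. Since $\Gamma_\mu(P\otimes^L_{A_\mu}M)=M$, the homology of $K$ is killed by $J$. So $\LL_i(K)=H_i(K)$. Since $J\otimes P=P$, we have $W_r\otimes P=0$, and all functors $\LL_i$ vanish on the middle term. Therefore
$$L_i\Loc_\mu(M)\cong\LL_{i+1}(M')\qquad\text{for }i\geqslant1.$$
If $M$ is holonomic, then so is $M'$, and part (1) follows from Theorem \ref{Thm:growth}. Under the assumptions of part (2) we have $J=J_{\{0\}}$, and the claim follows from part (4) of Theorem \ref{Thm:periodic}. \qed

\section{Conjectural generalization}\label{S:open}
The kernel of $\Gamma_\mu$ is not always given by a support condition. This already fails for $U(\mathfrak{sl}_3)$ at an integral central character lying on one wall. Our proof does not cover such parameters, because Lemma \ref{Lem:gap} uses supports. We expect that the conclusion survives.

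\begin{Conj}
Part (1) of Corollary \ref{Cor:loc} holds, with the bound $O(N^n)$, for every $\mu\in\param$.
\end{Conj}

For a complete intersection, polynomial growth is explained by finite generation over a ring of cohomology operators. The recursion (\ref{eq:rec}) suggests that here there is one such operator for each level.

\begin{Conj}
For every $\mu\in\param$, the Hochschild cohomology of $A_\mu$ is a finitely generated algebra, and $\Ext^*_{A_\mu}(M,N)$ is a finitely generated module over it for holonomic $M,N$.
\end{Conj}

A first step would be to show that the autoequivalence $\Sigma$ has finite order. In the situation of Theorem \ref{Thm:periodic} we have only proved that it fixes the simple modules.

\end{document}
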